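\documentclass{article}

\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rt}{\mathbb{R}^3}
\newcommand{\hh}{{\dot H^{1/2}}}
\newcommand{\hmh}{{\dot H^{-1/2}}}
\newcommand{\ho}{{\dot H^{1}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Sk}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\newcommand{\etl}{e^{t\Delta}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{An elementary approach to regularity for Navier-Stokes solutions bounded in $\dot H^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a mild solution of the three-dimensional
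Navier-Stokes equations whose $\hh$ norm stays bounded is global and smooth. The result goes
back to Escauriaza, Seregin and \v Sver\'ak, and was reproved by Kenig and Koch using critical
elements. The present proof needs no profile decomposition, weak solutions of the Navier-Stokes
equations, partial regularity theory or unique continuation theorem. It rests on a pointwise
estimate of Duhamel's formula inside a shrinking ball, and on one Carleman inequality with a
quadratic phase, which gives backwards uniqueness in a half-space in a single step. Both are
proved in full.

\bigskip\noindent
\textbf{R\'esum\'e:} \quad Nous donnons une preuve courte et autonome du fait qu'une solution
``mild'' des \'equations de Navier-Stokes tridimensionnelles, born\'ee dans $\hh$, est globale
et r\'eguli\`ere. Elle repose sur une estimation ponctuelle de la formule de Duhamel dans une
boule qui se contracte, et sur une seule in\'egalit\'e de Carleman, \`a phase quadratique.
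\end{abstract}

\section*{Introduction}

Over the last two decades, a number of methods have been found to show that a solution of the
Navier-Stokes equations (NSE)
\begin{equation}\label{eq:nse}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0
\end{equation}
on $\rt$ cannot blow up while a critical norm stays bounded. Here ``critical'' means unchanged
by the symmetry $u(x,t)\mapsto ru(rx,r^2t)$, and the basic examples are the norms of
$\hh(\rt)\subset L^3(\rt)$. The purpose of this paper is to prove the following statement, which
is the main theorem of C. Kenig and G. Koch \cite{kk}, by elementary means.

\begin{thm}\label{thm:main}
Let $u_0\in\hh$ be divergence-free, and let $u=NS(u_0)$ be the mild solution of NSE with datum
$u_0$, defined on its maximal interval $[0,T^*)$. If
\begin{equation}\label{eq:A}
\|u(t)\|_{\hh}\le A\qquad\textrm{for all } t\in(0,T^*)
\end{equation}
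for some $A<+\infty$, then $T^*=+\infty$ and $u$ is smooth on $\rt\times(0,+\infty)$.
\end{thm}

The first proof, which covers $L^3$, is due to L. Escauriaza, G. Seregin and V. \v Sver\'ak
\cite{ess}. They rescale around a singular point to obtain a suitable weak solution which vanishes
at the final time. They then show that it is trivial using three substantial tools: the
$\e$-regularity theory of \cite{ckn}, backwards uniqueness for the heat operator with lower order
terms (see also \cite{ess2}), and unique continuation across spatial boundaries. The proofs in
\cite{kk,gkp} replace the rescaling by a profile decomposition and the construction of a critical
element, but end with the same three tools. The shortest route known to us is that of Seregin
\cite{ser1,ser2}, which also turns the $\limsup$ in the blow-up criterion into a limit. It quotes
these tools, together with the theory of local energy solutions. T. Tao \cite{tao2} gave a
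quantitative proof, based on back propagation of concentration, localized enstrophy estimates and
two Carleman inequalities.

We keep the outline of \cite{ess}, but quote none of this machinery. Our only inputs are the
Fujita-Kato local existence theorem, the decay of the Oseen kernel, and the Sobolev, Hardy and
product inequalities, all of which are stated in Section 1. The argument has three steps.

\begin{enumerate}
\item \underline{Localization}

If the free evolution $\etl u(0)$ is small on a ball whose radius is a large multiple of the total
dissipation $\int\|\nabla u\|_2^2\,dt$, then $u$ stays bounded near the center. This follows from
Duhamel's formula and Hardy's inequality, and it replaces $\e$-regularity.

\item \underline{Compactness}

If \eqref{eq:A} holds and $T^*<+\infty$, we rescale $u$ from well-chosen times. By Step 1 and the
Arzel\`a-Ascoli theorem, the rescaled vorticities converge on a half-space. The limit is non-zero
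at the initial time and zero at the final time.

\item \underline{Rigidity}

No such limit exists. We apply one Carleman inequality in a ball tangent to the boundary of the
half-space, and let the radius of the ball tend to infinity.
\end{enumerate}

The simplification comes from the proofs of Steps 1 and 3, which we have not seen elsewhere. The
conclusion of Step 3 is a case of the half-space theorem of \cite{ess}. There, and in later
variants such as \cite{ls,wz}, a first Carleman inequality gives Gaussian decay of the solution,
and this decay allows a second inequality with a growing weight to be used. Our weight is large
only on a ball, so the decay step is not needed.

Several other ideas are borrowed. Rescaling the interval $[t_n,T^*)$ to unit length, and
controlling the far field through the limit of the initial data, is the strategy of
\cite{ser1,ser2}. The use of times at which the enstrophy is under control goes back to Leray
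\cite{leray}, and appears in the ``epochs of regularity'' of \cite{tao2}. The shrinking ball of
Step 1 is modelled on the moving cut-off in Tao's enstrophy estimates \cite{tao1,tao2}, whose speed
is governed by $\|u\|_\infty$ where ours is governed by $\|\nabla u\|_2^2$. Far-field regularity
itself is already in \cite{ckn}, and pointwise majorants of the type $1/|x|$ are familiar from the
small data theory \cite{cannone,lr}. Spatial analyticity has been used in place of unique
continuation before, for instance in \cite{cwy}. Finally, we derive our Carleman inequality by the
usual splitting into symmetric and skew-symmetric parts, as in \cite{ess}. For time-dependent
Gaussian weights in a related problem, see \cite{ekpv}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\rt)$, $D=\sqrt{-\Delta}$,
$\|f\|_{\dot H^s}=\|D^sf\|_2$, and $B_r(x)$ for the open ball of radius $r$ about $x$. With $\PP$
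the projection onto divergence-free fields, set
$$
\B(F)(t):=-\int_0^t e^{(t-s)\Delta}\PP\nabla\cdot F(s)\,ds .
$$
A \emph{mild solution} of NSE with divergence-free datum $u_0$ is a solution of
\begin{equation}\label{eq:mild}
u(t)=\etl u_0+\B(u\otimes u)(t).
\end{equation}
We take the following textbook facts for granted.

\medskip\noindent
\textbf{Local existence} (\cite{fk}; see \cite[Theorem 5.6]{bcd}). For each divergence-free
$u_0\in\hh$ there are a maximal time $T^*\in(0,+\infty]$ and a solution $u=NS(u_0)$ of
\eqref{eq:mild} which, for every $T<T^*$, lies in
$$
\mathcal C([0,T];\hh)\cap L^2((0,T);\dot H^{3/2})\subset L^4((0,T);\ho).
$$
It is the only solution in $L^4((0,T);\ho)$, and
\begin{equation}\label{eq:crit}
T^*<+\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\nabla u(t)\|_2^4\,dt=+\infty .
\end{equation}

\medskip\noindent
\textbf{The Oseen kernel} (see \cite[Proposition 11.1]{lr}). The operator $\etl\PP\nabla\cdot$ is
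convolution with a smooth kernel $\Os(\cdot,t)$ such that
\begin{equation}\label{eq:oseen}
|\nabla^k\Os(x,t)|\le C_k(|x|+\sqrt t)^{-4-k},\qquad k\ge0 .
\end{equation}

\medskip\noindent
\textbf{Inequalities} (see \cite[Chapters 1 and 2]{bcd}). We have the embeddings $\hh\subset L^3$
and $L^{3/2}\subset\hmh$, the product estimates
\begin{equation}\label{eq:prod}
\|fg\|_{\hh}\le C\|f\|_{\ho}\|g\|_{\ho},\qquad
\|f\otimes f\|_{H^s}\le C_s\|f\|_\infty\|f\|_{H^s}\quad(s\ge0),
\end{equation}
and Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_{\rt}\frac{|f(y)|^2}{|x-y|^2}\,dy\le4\|\nabla f\|_2^2,\qquad f\in\ho,\ x\in\rt .
\end{equation}

\section{Local theory}

The three results of this section are classical, and we include their short proofs. Throughout,
$u=NS(u_0)$ for some divergence-free $u_0\in\hh$. The first is the analytic smoothing of Foias and
Temam \cite{ft}, which we prove by the method of Lemari\'e-Rieusset \cite{lr}.

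\begin{lemma}\label{lem:an}
There is an absolute constant $c_0>0$ with the following property. Suppose that $0\le\sigma<T^*$
and $\|\nabla u(\sigma)\|_2\le N$, and let $\tau:=c_0N^{-4}$. Then $\sigma+\tau<T^*$ and
$$
\|e^{\sqrt tD}u(\sigma+t)\|_{\ho}\le4N\qquad\textrm{for } 0\le t\le\tau .
$$
\end{lemma}

\noindent\textbf{Proof:}\quad
Let $\|f\|_X:=\sup_{0\le t\le\tau}\|e^{\sqrt tD}f(t)\|_{\ho}$. Since
$\sqrt t|\xi|-t|\xi|^2\le1/4$, we have $\|\etl u(\sigma)\|_X\le2N$. For $0\le s\le t$ and
$\xi,\xi'\in\rt$,
$$
e^{\sqrt t|\xi|-(t-s)|\xi|^2}\le
e^{\frac12-\frac12(t-s)|\xi|^2}\,e^{\sqrt s|\xi-\xi'|}\,e^{\sqrt s|\xi'|}.
$$
Apply the first estimate in \eqref{eq:prod} to the functions with Fourier transforms
$e^{\sqrt s|\xi|}|\hat f(\xi,s)|$ and $e^{\sqrt s|\xi|}|\hat g(\xi,s)|$. This gives
$$
\|\B(f\otimes g)\|_X\le C\sup_{t\le\tau}\int_0^t(t-s)^{-3/4}\,ds\ \|f\|_X\|g\|_X
\le C'c_0^{1/4}N^{-1}\|f\|_X\|g\|_X .
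$$
For small $c_0$, the map $f\mapsto\etl u(\sigma)+\B(f\otimes f)$ is therefore a contraction of the
ball $\|f\|_X\le4N$. Its fixed point lies in $L^4((0,\tau);\ho)$, so it agrees with
$u(\sigma+\cdot)$ as long as both are defined. Then \eqref{eq:crit} shows that
$\sigma+\tau<T^*$. \hfill$\Box$

\medskip
By the Cauchy-Schwarz inequality in Fourier space, and because
$\int|\xi|^{2k-2}e^{-2a|\xi|}\,d\xi=4\pi(2k)!\,(2a)^{-2k-1}$ and $(2k)!\le 4^k(k!)^2$, we have
\begin{equation}\label{eq:cauchy}
\|\partial^\alpha f\|_\infty\le C\,|\alpha|!\;a^{-|\alpha|-1/2}\,\|e^{aD}f\|_{\ho}
\end{equation}
for every $a>0$ and every multi-index $\alpha$.

\begin{cor}\label{cor:smooth}
We have $u\in\mathcal C((0,T^*);\dot H^s)$ for all $s\ge1/2$ and
$u_t\in\mathcal C((0,T^*);\dot H^s)$ for all $s\ge-1/2$. Moreover, $u$ is smooth on
$\rt\times(0,T^*)$.
\end{cor}

\noindent\textbf{Proof:}\quad
Let $0<t_0<T^*$. Since $\|\nabla u\|_2^4$ is integrable on $(0,t_0)$, there is some $\sigma<t_0$
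with $\|\nabla u(\sigma)\|_2^4<c_0/(t_0-\sigma)$. By Lemma \ref{lem:an}, $u$ is bounded near $t_0$
in every $\dot H^s$ with $s\ge1$. Continuity follows by interpolation with
$\mathcal C([0,T^*);\hh)$. The remaining assertions follow from the equation
$u_t=\Delta u-\PP\nabla\cdot(u\otimes u)$ and its time derivatives. \hfill$\Box$

\medskip
We call $u$ \emph{regular} if the conclusions of Corollary \ref{cor:smooth} hold up to and including
$t=0$. Thus $u(t_0+\cdot)$ is regular for each $t_0\in(0,T^*)$, and so are its rescalings and
translates in space.

\begin{lemma}\label{lem:unb}
If $u$ is regular and $T^*<+\infty$, then $u$ is unbounded on $\rt\times[0,T^*)$.
\end{lemma}

\noindent\textbf{Proof:}\quad
Pairing the equation with $-\Delta u$ gives
$\frac{d}{dt}\|\nabla u\|_2^2\le\frac12\|u\|_\infty^2\|\nabla u\|_2^2$. If $u$ were bounded, then
$\|\nabla u\|_2$ would be bounded too, contrary to \eqref{eq:crit}. \hfill$\Box$

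\section{Main results}

The three steps of the introduction are the following three theorems.

\begin{thm}[Localization]\label{thm:a}
For every $E>0$ there exist $L,\eta>0$ such that the following holds. Let $u$ be a regular solution
with $T^*\ge1$ and $\int_0^1\|\nabla u\|_2^2\,dt\le E$, and let $x_0\in\rt$. If
$$
|\etl u(0)|\le\eta\quad\textrm{on } B_L(x_0)\times[0,1),
$$
then $|u|\le1$ on $B_1(x_0)\times[0,1)$.
\end{thm}

Let $H:=\{x\in\rt\ |\ x_1>0\}$. We say that a vector field $\omega$ on $H\times[0,1]$ is
\emph{admissible} if $\omega$ and its weak derivatives $\omega_t,\nabla\omega,\nabla^2\omega$ are
bounded (so that $\omega$ is Lipschitz), and if, for some constant $M$,
\begin{equation}\label{eq:ineq}
|\omega_t-\Delta\omega|\le M(|\omega|+|\nabla\omega|)\quad\textrm{a.e. in } H\times(0,1).
\end{equation}

\begin{thm}[Compactness]\label{thm:b}
If some $u=NS(u_0)$ satisfies \eqref{eq:A} and has $T^*<+\infty$, then there is an admissible
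$\omega$ with $\omega(\cdot,1)\equiv0$ and $\omega(\cdot,0)\not\equiv0$.
\end{thm}

\begin{thm}[Rigidity]\label{thm:c}
If $\omega$ is admissible and $\omega(\cdot,1)\equiv0$, then $\omega\equiv0$ on $H\times[0,1]$.
\end{thm}

Theorems \ref{thm:b} and \ref{thm:c} together show that \eqref{eq:A} forces $T^*=+\infty$, and
smoothness is Corollary \ref{cor:smooth}. So Theorem \ref{thm:main} follows once these three
theorems are proved.

\subsection{Preliminary lemmas}

Our first lemma bounds the dissipation, although the energy of $u$ may be infinite. (Compare
\cite[Section 3]{tao2}, where a linear flow is subtracted first.)

\begin{lemma}\label{lem:diss}
Suppose that \eqref{eq:A} holds and $T^*<+\infty$. Then there is a constant $E=E(A)>0$ such that
\begin{equation}\label{eq:diss}
\int_s^{T^*}\|\nabla u(t)\|_2^2\,dt\le E\sqrt{T^*-s}\qquad\textrm{for } 0<s<T^* .
\end{equation}
Moreover, as $t\nearrow T^*$, $u(t)$ converges in distributions to some $u^*\in L^3$.
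\end{lemma}

\noindent\textbf{Proof:}\quad
The equation and the embeddings of Section 1 give
$\|u_t\|_{\dot H^{-3/2}}\le A+C\|u\otimes u\|_{3/2}\le A+CA^2$. Hence, for $0<s<t<T^*$,
\begin{equation}\label{eq:holder}
\|u(t)-u(s)\|_{\hmh}^2\le\|u(t)-u(s)\|_{\hh}\|u(t)-u(s)\|_{\dot H^{-3/2}}\le C_A(t-s).
\end{equation}
So $u(t)$ converges in distributions as $t\nearrow T^*$, and the limit is in $L^3$ because $u(t)$ is
bounded there. Now fix $s$, and use the duality between $\hmh$ and $\hh$ to define
$$
h(t):=\langle u(t)-u(s),\,u(t)+u(s)\rangle .
$$
By Corollary \ref{cor:smooth}, $h$ is $\mathcal C^1$ and
$h'=2\langle u_t,u\rangle=-2\|\nabla u\|_2^2$. The nonlinear term drops out because
$\nabla\cdot u=0$ and $u\in L^3$. Since $h(s)=0$, and $|h(t)|\le2A\sqrt{C_A(t-s)}$ by
\eqref{eq:holder}, we obtain \eqref{eq:diss}. \hfill$\Box$

\medskip
The second lemma is a version of Serrin's interior regularity theorem \cite{serrin}.

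\begin{lemma}\label{lem:der}
Let $u$ be a regular solution with $T^*\ge1$. Suppose that $\|u(t)\|_3\le A'$ for $0\le t<1$, that
$\|\nabla^ku(0)\|_\infty\le M_k$ for all $k\ge0$, and that $|u|\le1$ on $B_1(x_0)\times[0,1)$. Then
$$
|\nabla^ku(x_0,t)|\le C_k\qquad\textrm{for } 0\le t<1,\ k\ge0,
$$
where $C_k$ depends only on $k$, $A'$ and the sequence $(M_j)$.
\end{lemma}

\noindent\textbf{Proof:}\quad
Take $x_0=0$. By Sobolev embedding, it is enough to bound $\sup_{t<1}\|\zeta u(t)\|_{H^s}$ for each
$\zeta\in\mathcal C_0^\infty(B_1(0))$ and each $s=0,\frac12,1,\dots$. The case $s=0$ holds by
assumption. To pass from $s$ to $s+\frac12$, choose $\chi\in\mathcal C_0^\infty(B_1(0))$ equal to
$1$ near the support of $\zeta$, and write
$$
u=\etl u(0)+\B\big((1-\chi^2)\,u\otimes u\big)+\B(\chi u\otimes\chi u).
$$
On the support of $\zeta$, every spatial derivative of the first two terms is bounded. For the
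second term this follows from \eqref{eq:oseen} and $\|u\otimes u\|_{3/2}\le A'^2$, since the kernel
is only evaluated away from the origin. In the third term, $\chi u\otimes\chi u$ is bounded in $H^s$
by \eqref{eq:prod} and the induction hypothesis. For $0<\tau\le1$, the operator
$e^{\tau\Delta}\PP\nabla\cdot$ maps $H^s$ to $H^{s+1/2}$ with norm at most $C\tau^{-3/4}$, which is
integrable in $\tau$. So the third term is bounded in $H^{s+1/2}$. \hfill$\Box$

\subsection{Localization}

A concentration of $u$ at a small scale $r$ has velocity about $1/r$, and it also contributes about
$1/r$ to $\|\nabla u\|_2^2$. This suggests that a ball whose boundary recedes at a large multiple of
the speed $\|\nabla u\|_2^2$ cannot be entered by such a concentration.

\medskip\noindent
\textbf{Proof of Theorem \ref{thm:a}:}\quad
Take $x_0=0$. For an absolute constant $\e\in(0,1)$ to be fixed below, set
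$$
L:=2+\e^{-2}E,\qquad\eta:=\e^2/L,\qquad
d(x,t):=L-|x|-\e^{-2}\int_0^t\|\nabla u(s)\|_2^2\,ds .
$$
The function
$$
\Phi(t):=\max_{|x|\le L}\ \max\{d(x,t),0\}\,|u(x,t)|
$$
is continuous on $[0,1)$, and $\Phi(0)\le L\eta=\e^2<\e$.

\begin{clm}\label{clm:boot}
There is an absolute constant $C_*\ge1$ such that, if $\Phi\le\e$ on $[0,t]$, then
$\Phi(t)\le C_*\e^2$.
\end{clm}

\noindent
Granting this, take $\e=1/(2C_*)$. Then $\Phi$ never reaches the value $\e$. Since $d\ge1$ on
$B_1(0)\times[0,1)$, we have $|u|\le\e\le1$ there, which proves the theorem. \hfill$\Box$

\medskip\noindent
\textbf{Proof of Claim \ref{clm:boot}:}\quad
Fix $x$ with $\delta:=d(x,t)>0$, and note that $\delta\le d(x,s)\le L$ for $0\le s\le t$. By
\eqref{eq:mild} and \eqref{eq:oseen},
$$
|u(x,t)|\le\frac{\e^2}{\delta}
+C\int_0^t\!\!\int_{\rt}\frac{|u(y,s)|^2}{(|x-y|+\sqrt{t-s})^4}\,dy\,ds .
$$
Write the double integral as $I+II$, where $I$ is the part on which $|x-y|\ge d(x,s)/2$. Hardy's
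inequality \eqref{eq:hardy} and the definition of $d$ give
$$
I\le\int_0^t\frac{16\|\nabla u(s)\|_2^2}{d(x,s)^2}\,ds
=16\e^2\int_0^t\frac{\partial}{\partial s}\left(\frac1{d(x,s)}\right)ds\le\frac{16\e^2}{\delta}.
$$
In $II$ we have $|x-y|<d(x,s)/2$, and therefore
$$
d(y,s)\ge\tfrac12d(x,s)\ge\tfrac13(\delta+|x-y|).
$$
As $\Phi(s)\le\e$, it follows that $|u(y,s)|\le3\e/(\delta+|x-y|)$. Integrating first in time, with
$\int_0^\infty(r+\sqrt\tau)^{-4}\,d\tau=1/(3r^2)$, we find
$$
II\le3\e^2\int_{\rt}\frac{dz}{|z|^2(\delta+|z|)^2}=\frac{12\pi\e^2}{\delta}.
$$
Hence $\delta\,|u(x,t)|\le C_*\e^2$. \hfill$\Box$

\subsection{Compactness}

We now rescale a hypothetical blow-up solution. Theorem \ref{thm:a} is used twice: once to make the
limit non-trivial, and once to control it far from the origin.

\medskip\noindent
\textbf{Proof of Theorem \ref{thm:b}:}\quad
Let $E$ and $u^*$ be as in Lemma \ref{lem:diss}, and let $L$ and $\eta$ be the constants which
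Theorem \ref{thm:a} associates to $E$.

\medskip\noindent
\emph{The rescaled solutions.} By \eqref{eq:diss}, every interval $(s,T^*)$ contains a time $\sigma$
with $\|\nabla u(\sigma)\|_2^2\le E(T^*-s)^{-1/2}\le E(T^*-\sigma)^{-1/2}$. Choose such times
$\sigma_n\nearrow T^*$, and apply Lemma \ref{lem:an} with
$N=N_n:=E^{1/2}(T^*-\sigma_n)^{-1/4}$. With $\theta:=c_0E^{-2}$, it gives
$$
t_n:=\sigma_n+\theta(T^*-\sigma_n)<T^*,\qquad
\|e^{\sqrt{t_n-\sigma_n}\,D}u(t_n)\|_{\ho}\le4N_n .
$$
In particular $\theta<1$. Put $r_n:=\sqrt{T^*-t_n}$, so that $r_n\to0$. For points $x_n$ to be
chosen in a moment, define
$$
u_n(x,t):=r_n\,u(x_n+r_nx,\ t_n+r_n^2t).
$$
Each $u_n$ is a regular solution with maximal time $1$. With $a:=\sqrt{\theta/(1-\theta)}$, scaling
gives
\begin{equation}\label{eq:un}
\sup_{0\le t<1}\|u_n(t)\|_3\le CA,\qquad
\int_0^1\|\nabla u_n\|_2^2\,dt\le E,\qquad
\|e^{aD}u_n(0)\|_{\ho}\le4E^{1/2}.
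\end{equation}
If we had $\|u_n(0)\|_\infty\le\eta$, then Theorem \ref{thm:a} would apply at every $x_0$ and give
$|u_n|\le1$ everywhere, contradicting Lemma \ref{lem:unb}. We can therefore choose $x_n$ so that
$|u_n(0,0)|>\eta$.

\medskip\noindent
\emph{The initial time.} By \eqref{eq:cauchy} and \eqref{eq:un},
\begin{equation}\label{eq:data}
\|\partial^\alpha u_n(0)\|_\infty\le CE^{1/2}\,|\alpha|!\;a^{-|\alpha|-1/2}
\qquad\textrm{for all } \alpha \textrm{ and } n.
\end{equation}
After passing to a subsequence, $u_n(0)$ converges locally uniformly, with all its derivatives, to a
divergence-free field $v$ with $|v(0)|\ge\eta$. The limit also obeys \eqref{eq:data}, so it is real
analytic. It is Lipschitz and lies in $L^3$, so it tends to zero at infinity. Consequently
\begin{equation}\label{eq:nonzero}
\curl v\ \textrm{ does not vanish identically on any non-empty open set.}
\end{equation}
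Indeed, otherwise $\curl v\equiv0$ by analyticity. Then $v$ would be harmonic and, since it tends to
zero at infinity, would vanish.

\medskip\noindent
\emph{The far field.} Since $v$ is bounded and tends to zero at infinity, there is $R>L$ such that
$|\etl v(x)|\le\eta/2$ for $|x|\ge R-L$ and $0\le t\le1$. Since the $u_n(0)$ are uniformly bounded
and converge locally uniformly, $\etl u_n(0)\to\etl v$ uniformly on compact subsets of
$\rt\times[0,1]$.

Let $\Omega:=\{x_1>R\}$, and let $G\subset\Omega$ be any bounded open set. For all $n$ beyond some
$n_G$, the hypothesis of Theorem \ref{thm:a} holds for $u_n$ at every $x_0\in G$. That theorem and
Lemma \ref{lem:der} give
\begin{equation}\label{eq:far}
|\nabla^ku_n|\le C_k\quad\textrm{on } G\times[0,1),\qquad k\ge0,\ n\ge n_G,
\end{equation}
with $C_k$ independent of both $G$ and $n$. The vorticity $\omega_n:=\curl u_n$ solves
$$
\partial_t\omega_n-\Delta\omega_n=(\omega_n\cdot\nabla)u_n-(u_n\cdot\nabla)\omega_n .
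$$
By \eqref{eq:far}, on $G\times[0,1)$ it therefore satisfies \eqref{eq:ineq}, and each
$\nabla^k\omega_n$ and $\partial_t\nabla^k\omega_n$ is bounded, with constants independent of $G$
and of $n\ge n_G$. In particular $\omega_n$ and its spatial derivatives extend continuously to
$G\times[0,1]$.

By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence of $\omega_n$ converges with
all its spatial derivatives, uniformly on compact subsets of $\Omega\times[0,1]$, to a field
$\omega$. The time derivatives converge weakly-$*$ in $L^\infty$ on such sets. The bounds and the
inequality \eqref{eq:ineq} pass to the limit, so $\omega$ is admissible once $\Omega$ is translated
onto $H$. Also $\omega(\cdot,0)=\curl v$ on $\Omega$, which is not identically zero by
\eqref{eq:nonzero}.

\medskip\noindent
\emph{The final time.} By Lemma \ref{lem:diss}, for $n\ge n_G$ we have
$\omega_n(\cdot,1)=\curl u_n^*$ on $G$, where $u_n^*(x):=r_nu^*(x_n+r_nx)$. For every $\rho>0$,
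$$
\int_{B_\rho(0)}|u_n^*|^3\,dx=\int_{B_{\rho r_n}(x_n)}|u^*|^3\,dx\longrightarrow0
\qquad\textrm{as } n\to\infty,
$$
because $|u^*|^3$ is integrable and the balls on the right have volume tending to zero. Hence
$\omega(\cdot,1)\equiv0$. \hfill$\Box$

\subsection{Rigidity}

Theorem \ref{thm:c} will follow from the next inequality, whose constant does not depend on the
radius $\rho$. Double integrals are taken over $\rt\times(0,1)$ unless a domain is shown.

\begin{lemma}[Carleman Inequality]\label{lem:carl}
Let $K\ge16$, $\rho>0$ and $x_0\in\rt$, and set
$$
\lambda(t):=e^{-K}(e^{Kt}-1),\qquad
\phi(x,t):=\lambda(t)\big(\rho^2-|x-x_0|^2\big)-Kt .
$$
Suppose that $f$ has compact support in $\rt\times[0,1]$, that
$f,f_t,\nabla f,\nabla^2f\in L^2$, and that $f(\cdot,0)=f(\cdot,1)=0$. Then
\begin{equation}\label{eq:carl}
\frac K4\iint e^{2\phi}\big(|f|^2+|\nabla f|^2\big)\le\iint e^{2\phi}\,|f_t-\Delta f|^2 .
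\end{equation}
\end{lemma}

\noindent
We first show how the lemma gives the theorem.

\medskip\noindent
\textbf{Proof of Theorem \ref{thm:c}:}\quad
Let $K:=16(M^2+1)$. For $\rho\ge1$ take $x_0=(\rho,0,0)$, so that $B_\rho(x_0)\subset H$, and let
$$
\gamma(x,t):=\lambda(t)\big(\rho^2-|x-x_0|^2\big)=\lambda(t)\big(2\rho x_1-|x|^2\big).
$$
Below, $C$ denotes constants which do not depend on $\rho$. Fix a smooth function
$\vartheta:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set
$\chi:=\vartheta(\gamma)$ and $f:=\chi\omega$.

Since $\lambda\ge0$ and $\lambda(0)=0$, the support of $\chi$ is a compact subset of
$B_\rho(x_0)\times(0,1]$. As $\omega(\cdot,1)=0$, Lemma \ref{lem:carl} applies to $f$ extended by
zero. The derivatives $\chi_t$, $\nabla\chi$ and $\Delta\chi$ are bounded by $C\rho^2$, and they
vanish outside the set $\Sigma:=\{1\le\gamma\le2\}$. Because $\omega$ and $\nabla\omega$ are
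bounded, \eqref{eq:ineq} gives
$$
|f_t-\Delta f|^2\le4M^2\big(|f|^2+|\nabla f|^2\big)+C\rho^4\,\mathbf 1_\Sigma .
$$
Insert this in \eqref{eq:carl}. The first term is absorbed by the left side, since $K/4=4M^2+4$. The
set $\Sigma$ has measure at most $C\rho^3$, and $\phi\le2$ on it. Therefore
$$
\iint e^{2\phi}|f|^2\le C\rho^7 .
$$
Now let $Q$ be a compact subset of $H\times(0,1]$. Both $\lambda(t)$ and $x_1$ have positive lower
bounds on $Q$, so there is $c>0$ such that $\gamma\ge c\rho\ge 2$ on $Q$ for all large $\rho$. Then
$f=\omega$ and $\phi\ge c\rho-K$ on $Q$, and hence
$$
\iint_Q|\omega|^2\le C\rho^7e^{-2c\rho}\longrightarrow0\qquad\textrm{as }\rho\to\infty .
$$
Thus $\omega=0$ on $H\times(0,1]$, and by continuity on $H\times[0,1]$. \hfill$\Box$

\medskip\noindent
\textbf{Proof of Lemma \ref{lem:carl}:}\quad
By translation and density, and working with one component at a time, we may assume that $x_0=0$ and
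that $f\in\mathcal C_0^\infty(\rt\times(0,1))$ is real-valued. Let $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ be the inner product and norm of $L^2(\rt\times(0,1))$. On $[0,1]$ we have
\begin{equation}\label{eq:lam}
0\le\lambda\le1\le K/16,\qquad\lambda'\ge K\lambda,\qquad\lambda''=K\lambda' .
\end{equation}
Let $w:=e^\phi f$. Since $\nabla\phi=-2\lambda x$, we have
$e^\phi(f_t-\Delta f)=\Sk w-\Sy w$, where
$$
\Sk w:=w_t-4\lambda\,x\cdot\nabla w-6\lambda w,\qquad\Sy w:=\Delta w+qw,
$$
$$
q:=\phi_t+|\nabla\phi|^2=\lambda'(\rho^2-|x|^2)-K+4\lambda^2|x|^2 .
$$
Integration by parts gives $\langle w_t,\Delta w\rangle=0$ and
$\int(x\cdot\nabla w)\Delta w\,dx=\frac12\int|\nabla w|^2\,dx$. Hence
$$
-2\langle\Sk w,\Delta w\rangle=-8\iint\lambda|\nabla w|^2\ge-\frac K2\|\nabla w\|^2 .
$$
It also gives
$$
-2\langle\Sk w,qw\rangle=\iint(q_t-4\lambda\,x\cdot\nabla q)\,w^2 .
$$
By \eqref{eq:lam},
\begin{align*}
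q_t-4\lambda\,x\cdot\nabla q
&=\lambda''(\rho^2-|x|^2)+(16\lambda\lambda'-32\lambda^3)|x|^2\\
&=Kq+K^2+(16\lambda\lambda'-32\lambda^3-4K\lambda^2)|x|^2\\
&\ge Kq+K^2+10K\lambda^2|x|^2\ \ge\ Kq+K^2+\frac K2|\nabla\phi|^2 .
\end{align*}
The radius $\rho$ now appears only through the term $Kq$, and this term is controlled by $\Sy w$:
$$
K\iint qw^2=K\|\nabla w\|^2+K\langle\Sy w,w\rangle
\ge K\|\nabla w\|^2-\|\Sy w\|^2-\frac{K^2}4\|w\|^2 .
$$
Combining these estimates, we obtain
\begin{align*}
\|\Sk w-\Sy w\|^2&\ge\|\Sy w\|^2-2\langle\Sk w,\Sy w\rangle\\
&\ge\frac K2\iint\big(|\nabla w|^2+|\nabla\phi|^2w^2\big)+\frac{3K^2}4\|w\|^2 .
\end{align*}
Since $e^{2\phi}|\nabla f|^2\le2|\nabla w|^2+2|\nabla\phi|^2w^2$, this implies \eqref{eq:carl}. The
proofs of Theorem \ref{thm:c} and Theorem \ref{thm:main} are now complete. \hfill$\Box$

\end{document}
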